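# Global existence and scattering for quasilinear Maxwell and wave equations with small non-localized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitz proved local wellposedness in $H^3$ for the quasilinear Maxwell equations with a perfectly conducting boundary. We show that for Kerr-type material laws his solutions are global and scatter whenever the data are charge-free and small in $H^3$. The domain may be $\mathbb R^3$, a half-space, or the exterior of a nontrapping obstacle. No damping, spatial decay, symmetry or null condition is assumed.

The same method settles the small data problem in $H^s$, $s>5/2$, for cubic quasilinear wave systems in three dimensions, where only almost global existence was known. Solutions are global if the nonlinearity depends only on derivatives. If it also depends on the solution itself, they can blow up, but an arbitrarily weak low-frequency condition restores global existence.

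## 1. Introduction

### 1.1 Maxwell's equations

For $u=(E,H)$ on a domain $G\subset\mathbb R^3$, consider
$$\partial_t\,\theta(x,u)=Mu:=(\operatorname{curl}H,-\operatorname{curl}E),\qquad E\times\nu=0\ \text{ on }\partial G,\qquad u(0)=u_0. \tag{1.1}$$
We assume that the material law $(D,B)=\theta(x,u)$ satisfies
$$\theta(x,y)=y+N(x,y),\qquad N(x,y)=O(|y|^3),\qquad \partial_yN\text{ is symmetric}, \tag{1.2}$$
where $N$ has bounded derivatives of all orders on $\overline G\times\{|y|\le1\}$. Examples are the Kerr law $D=E+\vartheta(x)|E|^2E$, $B=H$, with a scalar $\vartheta$ of either sign, and the Born–Infeld law.

The operator $M$ is skew-adjoint on $L^2(G)^6$ with domain $H_0(\operatorname{curl})\times H(\operatorname{curl})$. Put $X=\overline{\operatorname{ran}M}=(\ker M)^\perp$. We call $u_0$ *charge-free* if $\theta(\cdot,u_0)\in X$. This means that $\operatorname{div}D=\operatorname{div}B=0$, that $B\cdot\nu=0$, and that $(D,B)$ is orthogonal to the static harmonic fields. We call $u_0$ *compatible of order $m$* if the derivatives $\partial_t^kE(0)$, $k<m$, computed from (1.1), have zero tangential trace.

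Write $G_R=G\cap B_R$. A smooth connected exterior domain is called *nontrapping* if it satisfies the weak Huygens principle:

**(NT)** For each $R$ there is $T_R$ such that $e^{tM}f$ is smooth on $\{|t|\ge T_R\}\times\overline{G_R}$ for every $f\in X$ that vanishes outside $B_R$.

By Yamamoto's propagation of singularities theorem [Ya], (NT) holds for obstacles that are nontrapping in the usual sense of generalized billiard rays; see also [Res]. Strictly convex obstacles are examples.

**Theorem 1.** *Let $G$ be $\mathbb R^3$, a half-space, or a nontrapping exterior domain. Assume (1.2) and let $s<3$. There are $\varepsilon_0,C>0$ with the following property. If $u_0\in H^3(G)$ is charge-free and compatible of order $3$, and $\varepsilon:=\|u_0\|_{H^3}\le\varepsilon_0$, then (1.1) has a unique global solution*
$$u\in\bigcap_{k=0}^3C^k(\mathbb R;H^{3-k}(G)).$$
*Moreover, there are $u_\pm\in X$ such that*
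$$\sup_t\|u(t)\|_{H^s}\le C\varepsilon,\qquad\lim_{t\to\pm\infty}\|u(t)-e^{tM}u_\pm\|_{H^s}=0 .$$
*If also $u_0\in H^m$ is compatible of order $m>3$, then $u\in C(\mathbb R;H^m)$. No further smallness is needed for this.*

### 1.2 Wave systems

For $u:\mathbb R^{1+3}\to\mathbb R^n$, with $\partial_0=\partial_t$, consider
$$\partial_t^2u-c^2\Delta u=\sum_{k,l=0}^3Q^{kl}(u,\partial u)\,\partial_k\partial_lu+\sum_{k=0}^3B^k(u,\partial u)\,\partial_ku,\qquad(u,\partial_tu)(0)=(u_0,u_1). \tag{1.3}$$
Here $c$ is a constant positive diagonal matrix. The matrices $Q^{kl}$ and $B^k$ are smooth and $O(|u|^2+|\partial u|^2)$ near zero, and the $Q^{kl}=Q^{lk}$ are symmetric.

**Theorem 2.** *Let $s>5/2$, $s'<s$ and $0<\mu<1$. There are $\varepsilon_0,C>0$ with the following property. Let $(u_0,u_1)\in H^{s+1}\times H^s$, and assume one of the following.*

* *(a) $Q^{kl}$ and $B^k$ depend only on $\partial u$, and $\varepsilon:=\|(\nabla u_0,u_1)\|_{H^s}\le\varepsilon_0$.*
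* *(b) $\varepsilon:=\|(\nabla u_0,u_1)\|_{H^s\cap\dot H^{-\mu}}\le\varepsilon_0$.*

*Then (1.3) has a unique solution $u\in C(\mathbb R;H^{s+1})\cap C^1(\mathbb R;H^s)$, and $\sup_t\|\partial u(t)\|_{H^{s'}}\le C\varepsilon$. There are free waves $u_\pm$ with $\|\partial(u-u_\pm)(t)\|_{H^{s'}}\to0$ as $t\to\pm\infty$.*

One cannot take $\mu=0$ in (b).

**Theorem 3.** *For every $s\geq0$ and $\varepsilon>0$ there is $u_1\in C_c^\infty(\mathbb R^3)$ with $\|u_1\|_{H^s}<\varepsilon$ such that the solution of*
$$\partial_t^2u-\Delta u=3u^2(\partial_t-\partial_1)u,\qquad(u,\partial_tu)(0)=(0,u_1)$$
*blows up in finite time.*

### 1.3 Previous results

Local wellposedness of (1.1) is due to Kato [K2] on $\mathbb R^3$ and to Spitz [Sp] on domains. Spitz singles out the global behaviour as a highly nontrivial problem. Global small solutions on bounded domains have since been obtained by adding dissipation, either an interior conductivity [LPS] or an absorbing boundary [PS].

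Without dissipation, global existence is known on $\mathbb R^3$ for localized data [Ra, LZ, Spe]. It is also known for Dirichlet wave equations outside obstacles, again with localized data [KSS, MS]. I know of no earlier small data global theorem for (1.1) outside an obstacle, even for $C_c^\infty$ data.

For data that are only small in $H^s$, cubic nonlinearities in three dimensions are critical. The energy method needs the $L^2_tL^\infty_x$ Strichartz estimate, which fails however many derivatives one spends [KM, Mo]. Even for general semilinear cubic equations the known result was almost global existence. Global existence required radial symmetry or angular regularity [FW, MNNO].

For (1.3), the best results are those of Gao, Li and Yin [GLY]. They obtain the lifespan $\exp(c\varepsilon^{-1})$ in general and $\exp(c\varepsilon^{-2})$ in case (a). They prove global existence when the data and several derivatives carry a weight $\langle x\rangle^\mu$. They state the case of small $H^{s+1}\times H^s$ data, $s>5/2$, as open. Theorems 2 and 3 answer that question. Their weighted hypothesis implies (b) by Hardy's inequality.

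Ifrim and Tataru conjectured that cubic quasilinear dispersive flows in two or more dimensions have global solutions for small non-localized data, and proved this for Schrödinger flows [IT]. See [GW] for gravity water waves. The equations here differ from those in that waves of very different frequencies can travel together.

### 1.4 Method and scope

On the admissible line $1/q+1/p=1/2$, the Strichartz constant grows only like $\sqrt p$ as $p\to\infty$. We estimate the energy at frequency $2^j$ using an exponent $p$ comparable to $j$. That energy then grows over the entire time axis by at most $e^{C\varepsilon^2j}$. The failure of the endpoint thus costs $O(\varepsilon^2)$ derivatives, uniformly in time, and we can afford this loss.

The device is modelled on Yudovich's argument [Yu] and the losing estimates of Bahouri and Chemin [BC1], and is organized with Tao's frequency envelopes [Tao]. On domains we use differences in time instead of spatial frequencies, because they preserve the characteristic boundary condition.

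We do not claim a uniform bound for the top-order norm. We also do not treat static charges, anisotropic linear parts, or trapping domains.

**Conventions.** Throughout,
$$\tfrac1q+\tfrac1p=\tfrac12,\qquad 12\le p<\infty .$$
Thus $2<q\le12/5$ and $p^{q/2}\le10/(q-2)$. The pair $(q_0,p_0)$ is a fixed pair of this kind. Implicit constants never depend on $p$, on the frequency, or on the length of the time interval. We write $\|\cdot\|_p$ for the $L^p_x$ norm. Standard Sobolev, Moser, Bernstein and Strichartz inequalities are used freely [BCD].

## 2. Basic lemmas

If $|z|\le W$, then $W^2|z|\le W^q|z|^{3-q}$. Since $q/p+(3-q)/2=1/2$, Hölder's inequality gives
$$\|W^2z\|_2\le\|W\|_p^q\,\|z\|_2^{3-q}. \tag{2.1}$$

Fix $0<\alpha<\sigma<\beta$ and put $w(n)=2^{-\max(\alpha n,\beta n)}$. The *envelope* of a nonnegative sequence $(y_k)_{k\ge0}$ is $Y_j=\sup_kw(j-k)y_k$. Hence
$$y_k\le2^{\beta(j-k)}Y_j\quad(k\le j),\qquad y_k\le2^{-\alpha(k-j)}Y_j\quad(k\ge j). \tag{2.2}$$
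Since $w(n)w(m)\le w(n+m)$, we also have $w(j-k)Y_k\le Y_j$. If $y_j\le C2^{-\sigma j}$ for all $j$, then $Y_j\le C2^{-\sigma j}$.

**Lemma 2.1.** *There is $\eta=\eta(\alpha,\sigma,\beta,q_0)>0$ with the following property. Let $\rho>0$, and let $y_j$ be measurable on $[0,T]$ with $0\le y_j\le4\rho2^{-\sigma j}$. Suppose that for each $q\in(2,q_0]$ there is $b_q\ge0$ such that, for all $j$ and $t$,*
$$y_j(t)^2\le\rho^22^{-2\beta j}+\int_0^tb_q\,Y_j^{4-q},\qquad\int_0^Tb_q\le\frac{\eta\rho^{q-2}}{q-2}.$$
*Then $y_j\le2\rho2^{-\sigma j}$ on $[0,T]$ for all $j$.*

*Proof.* By homogeneity take $\rho=1$. Fix $j$ and set $n=(2+(\beta-\sigma)j)/(\sigma-\alpha)$.

For $k>j+n$, the assumed bound gives $w(j-k)y_k\le2^{-\beta j}$. For $k\le j+n$, multiply the inequality for $y_k$ by $w(j-k)^2$ and use
$$w(j-k)2^{-\beta k}\le2^{-\beta j},\qquad w(j-k)^2Y_k^{4-q}\le2^{\alpha n(q-2)}Y_j^{4-q}.$$
It follows that $Z=\max(Y_j,2^{-\beta j})$ satisfies
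$$Z(t)^2\le2^{-2\beta j}+2^{(\alpha n+\beta j)(q-2)}\int_0^tb_qZ^2 .$$
Choose $q-2=(q_0-2)/(j+1)$. The factor before the integral is then bounded independently of $j$. Gronwall's inequality gives $Z\le2^{-\beta j}e^{C\eta(j+1)}$. Take $\eta$ with $e^{C\eta}\le\min(2,2^{\beta-\sigma})$. ∎

The next lemma is the time subdivision of Bahouri–Chemin [BC2] and Tataru [Tat].

**Lemma 2.2.** *Let $e^{tL}$ be a unitary group on a Hilbert space $\mathcal X$. Let $\mathcal T:\mathcal X\to L^p$ be bounded, with $\|\mathcal Te^{tL}f\|_{L^q(\mathbb R;L^p)}\le C_*\|f\|$. Suppose that $z'=Lz+F$ on $[0,T]$, with $\|z\|_{L^\infty\mathcal X}\le\mathcal E$ and $\|F\|_{L^1\mathcal X}\le\lambda\mathcal E$ for some $\lambda\ge1$. Then $\|\mathcal Tz\|_{L^qL^p}\le4C_*\lambda^{1/2}\mathcal E$.*

*Proof.* Divide $[0,T]$ into at most $2\lambda$ intervals on each of which $\|F\|_{L^1\mathcal X}\le\mathcal E$. Duhamel's formula gives the bound $2C_*\mathcal E$ on each interval. Sum the $q$-th powers and use $q\ge2$. ∎

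**Lemma 2.3.** *If $f\in L^2(\mathbb R^3)$ has Fourier support in $\{|\xi|\le\lambda\}$, then*
$$\|e^{\pm it|\nabla|}f\|_{L^q(\mathbb R;L^p)}\lesssim\sqrt p\,\lambda^{1-2/p}\|f\|_2 .$$

*Proof.* By scaling and dyadic summation it suffices to treat a unit annulus. There, the dispersive estimate and Riesz–Thorin interpolation bound the propagator from $L^{p'}$ to $L^p$ by $C|t|^{-2/q}$. By the sharp Hardy–Littlewood–Sobolev inequality [Lie], convolution with $|t|^{-2/q}$ from $L^{q'}(\mathbb R)$ to $L^q(\mathbb R)$ has norm
$$\pi^{2/q-1/2}\,\Gamma(1/p)/\Gamma(1/q')\lesssim p .$$
The $TT^*$ argument gives the claim. ∎

## 3. Proof of Theorem 2

Put $U=(\partial_tu,c\nabla u)$. Let $V=U$ in case (a) and $V=(u,U)$ in case (b). Let $\mathcal G$ be the right side of (1.3). For small $V$, solving for $\partial_t^2u$ gives
$$\partial_tU=LU+\mathcal N,\qquad\mathcal N=(\mathcal G,0)=\sum_{l=1}^3a^l(V)\partial_lU+b(V)U .$$
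Here $L=\sum_lL^l\partial_l$ is the free wave generator, and $a^l,b=O(|V|^2)$. The matrix
$$S(V)=\operatorname{diag}\Big(I-Q^{00},\ \big(\delta^{kl}I+c^{-1}Q^{kl}c^{-1}\big)_{k,l=1}^3\Big)=I+O(|V|^2)$$
is symmetric, and so is each $S(L^l+a^l)$. By the theory of symmetric hyperbolic systems ([K2], [Tay, Ch. 16]), there is a unique local $H^s$ solution, and it continues as long as $V$ stays small in $W^{1,\infty}$. It suffices to treat $t\ge0$.

**The bootstrap.** Take $\alpha=2$, $\beta=s$, and $\max(5/2,s')<\sigma_*<\sigma<s$. Fix $p_0$ so large that $(3-q_0)\sigma\ge\sigma_*$ and $2/p_0<\mu$. Let $P_j$, $j\ge0$, be inhomogeneous Littlewood–Paley projections. Put
$$U_j=P_jU,\qquad y_j=\|U_j\|_2,\qquad W=|V|+|\nabla U| .$$
Assume that on $[0,T]$
$$y_j\le4\rho2^{-\sigma j}\quad(j\ge0),\qquad\|W\|_{L^qL^p}\le K\varepsilon\sqrt p\quad(p\ge p_0), \tag{3.1}$$
where $\rho=C_0\varepsilon$. We choose $C_0$ large, then $K$ large, and then $\varepsilon_0$ so that $K^3\varepsilon_0^2$ is small. Implicit constants do not depend on $K$.

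We shall improve both bounds by a factor of two. They hold for small $T$. The best constants in them are continuous in $T$, since $U\in C_tH^s$ and $W$ is locally bounded in time with values in $L^2\cap L^\infty$. Note that (3.1) gives $\|W\|_\infty\lesssim\varepsilon$ and $|\partial V|\lesssim W$.

**Step 1: a commutator estimate.** Let $f=\phi(V)$ be an entry of $a^l$ or $b$, and let $g$ be a component of $U$ or $\nabla U$. We claim that
$$\|[P_j,f]g\|_2+\|W^2U_j\|_2+2^{-j}\|W^2\nabla U_j\|_2\lesssim\|W\|_p^q\,Y_j^{3-q}. \tag{3.2}$$
Define $r$ by $1/r=1/2-2/p$. Interpolation between $L^2$ and $L^p$ gives
$$\|U_k\|_r\lesssim e_k:=y_k^{3-q}\|W\|_p^{q-2}.$$
Hölder's and Bernstein's inequalities now bound the last two terms of (3.2). For $j\le4$ they also bound the commutator by $C\|W\|_p^2\sum_k2^ke_k$. This suffices by (2.2), because $\alpha(3-q)\ge6/5$.

For $j\ge5$, split $f=P_{\le j-3}f+\sum_{k>j-3}P_kf$. Apply the usual commutator estimate to the first part and Hölder's inequality to the second:
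$$\|[P_j,f]g\|_2\lesssim\|\nabla f\|_{p/2}\sum_{|k-j|\le3}e_k+\|W\|_p\sum_{k>j-3}\|P_kf\|_q .$$
The first term is acceptable since $|\nabla f|\lesssim W^2$. For the second, use Meyer's decomposition
$$f=\phi(P_0V)+\sum_{l\ge1}m_lP_lV,\qquad m_l=\int_0^1\phi'(P_{<l}V+\tau P_lV)\,d\tau .$$
Since $\phi'(0)=0$, the chain rule gives
$$\|\nabla^im_l\|_p\lesssim2^{il}\|W\|_p\quad(i\ge0),\qquad\|\nabla^i\phi(P_0V)\|_q\lesssim\|W\|_pe_0\quad(i\ge1).$$
Also $\|P_lV\|_r\lesssim e_l$ for $l\ge1$, and $1/q=1/p+1/r$. Fixing an integer $i>s$, we obtain for $k\ge1$
$$\|P_kf\|_q\lesssim\|W\|_p\sum_l\min(1,2^{-i(k-l)})\,e_l .$$
By (2.2), the sum of this over $k>j-3$ is at most $C\|W\|_p^{q-1}Y_j^{3-q}$. This proves (3.2).

**Step 2: energy.** We have
$$\partial_tU_j=\sum_l(L^l+a^l)\partial_lU_j+\sum_l[P_j,a^l]\partial_lU+[P_j,b]U+bU_j .$$
The first derivatives of $S(V)$ and $a^l(V)$ are $O(W^2)$. Integration by parts and (3.2) give
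$$\frac d{dt}\langle SU_j,U_j\rangle\lesssim\|W\|_p^q\,Y_j^{4-q}.$$
By (3.1), $\int_0^T\|W\|_p^q\lesssim K^3\varepsilon^q/(q-2)$. Since $y_j(0)\lesssim\varepsilon2^{-sj}$, Lemma 2.1 yields $y_j\le2\rho2^{-\sigma j}$.

**Step 3: dispersion.** Taking $p=p_0$ in (3.2), we get
$$\|P_j\mathcal N\|_{L^1L^2}\lesssim K^3\varepsilon^3\,2^{(1-\sigma_*)j}. \tag{3.3}$$
Apply Lemmas 2.2 and 2.3 on the space of $L^2$ fields $(\varphi_1,c\nabla\varphi_0)$ with frequencies at most $2^{j+1}$. This gives
$$\|U_j\|_{L^qL^p}\lesssim\sqrt p\,\varepsilon\,2^{(3/2-\sigma_*)j}.$$
Since $\sigma_*>5/2$, the $L^qL^p$ norms of $U$, $\nabla U$ and $u-P_0u$ are $O(\sqrt p\,\varepsilon)$.

In case (b) we must also bound $P_0u$. Consider a homogeneous dyadic piece of $u$ at frequency $\lambda\lesssim1$. By Lemma 2.3, its free part has norm $O(\sqrt p\,\varepsilon\lambda^{\mu-2/p_0})$.

For its Duhamel part, note that $|\mathcal G|\lesssim W^2(|U|+|\nabla U|)$. Hence
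$$\|\mathcal G\|_{L^{q_0/2}L^d}\lesssim K^2\varepsilon^3,\qquad\tfrac1d=\tfrac12+\tfrac2{p_0}.$$
The dual pair $(p_0/2,d')$ is wave admissible with regularity index $4/p_0$. Combine the dual Strichartz estimate with Lemma 2.3 and the Christ–Kiselev lemma [CK]. The constant in that lemma is uniform because $q_0/2\le6/5<2<q$. The Duhamel part is therefore at most
$$C\sqrt p\,\lambda^{1-2/p}\lambda^{-1}\lambda^{4/p_0}K^2\varepsilon^3\lesssim\sqrt p\,\varepsilon\lambda^{2/p_0}.$$
Both bounds are summable over dyadic $\lambda\lesssim1$. Thus $\|W\|_{L^qL^p}\le C\sqrt p\,\varepsilon$, and choosing $K\ge2C$ closes the bootstrap.

The solution is therefore global, and $U$ is bounded in $H^{\sigma_*}$. By (3.3), $\mathcal N\in L^1L^2$. So $e^{-tL}U(t)$ converges in $L^2$, and by interpolation in $H^{s'}$. ∎

## 4. Proof of Theorem 3

We adapt Lindblad's plane wave construction [Lin]. Choose $0\le\phi\in C_c^\infty(0,\frac12)$ with $\int\phi=4$ and with $\int x\phi(x)^2dx$ as small as we like. Normalized smooth truncations of $1/x$ have this property. Take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,2]$, and set
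$$u_1(x)=\phi(x_1)\,\psi\big((x_2^2+x_3^2)/x_1\big).$$
Then $\|u_1\|_2^2=C\int x\phi^2$ is small, and $u_1=\phi(x_1)$ on the ball $|x-e_1|<1$.

Suppose the solution is smooth up to time $1/2$. The derivatives $\partial_2u$ and $\partial_3u$ solve linear wave equations with zero data on this ball. They therefore vanish in the cone $|x-e_1|<1-t$. In this cone the equation factors as $(\partial_t-\partial_1)\big((\partial_t+\partial_1)u-u^3\big)=0$, so
$$(\partial_t+\partial_1)u=u^3+\phi(x_1+t).$$
Take $0<a<\min\operatorname{supp}\phi$. For $0\le t\le1/2$, the function $y(t)=u(t,(a+t)e_1)$ satisfies
$$y'=y^3+\phi(a+2t),\qquad y(0)=0 .$$
Hence $y(1/4)\ge2$. Since $y'\ge y^3$, the function $y$ blows up by time $3/8$, which is a contradiction.

Finally, the equation is invariant under $u\mapsto R^{-1/2}u(t/R,x/R)$. This scaling preserves $\|u_1\|_2$ and multiplies $\|u_1\|_{\dot H^s}$ by $R^{-s}$. Take $R$ large. ∎

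## 5. Linear Maxwell estimates

Let $\Pi$ be the orthogonal projection onto $X$. It commutes with $M$. We write $M_0,\Pi_0$ for the corresponding operators on $\mathbb R^3$.

We use the classical div–curl regularity theorem (see [ABDG], localized to our domains). For integers $k\ge1$ and $f=(E,H)$,
$$\|f\|_{H^k}\lesssim\|f\|_2+\|(\operatorname{curl}f,\operatorname{div}f)\|_{H^{k-1}}+\|(E\times\nu,H\cdot\nu)\|_{H^{k-1/2}(\partial G)}. \tag{5.1}$$
Here curl and div act on $E$ and $H$ separately, and $f\in H^k$ whenever the right side is finite.

The field $(1-\Pi)f$ lies in $\ker M$ and has the same divergence and magnetic normal trace as $f$. So (5.1) shows that $\Pi$ is bounded on $H^k$. For $f\in X\cap\operatorname{dom}M$, it gives $\|f\|_{H^k}\lesssim\|f\|_2+\|Mf\|_{H^{k-1}}$. By interpolation,
$$\Pi:H^r\to H^r\quad\text{and}\quad(1-M)^{-1}\Pi:H^{r-1}\to H^r\quad\text{are bounded for real }r\ge1. \tag{5.2}$$

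For $0<h\le1$ put $R_h=(1-hM)^{-1}$ and $\|f\|_{H^2_h}=\|f\|_2+h^2\|f\|_{H^2}$. Since $hMR_h=R_h-1$, the same estimates show that $\Pi$ and $R_h\Pi$ are bounded on $H_h^2$ uniformly in $h$.

### 5.1 Local energy decay

High-frequency resolvent bounds for nontrapping conductors were recently proved in [Res]. We derive the estimate we need directly from (NT), in the spirit of Vainberg [Va].

**Proposition 5.1.** *If $G$ is a nontrapping exterior domain, then $\|e^{tM}f\|_{L^2(\mathbb R\times G_R)}\le C_R\|f\|_2$ for all $f\in X$.*

*Proof. Bounded frequencies.* On $X$, the operator $-M^2$ agrees with the Hodge Laplacian $P$ with relative boundary conditions, where $E$ is viewed as a $1$-form and $H$ as a $2$-form. By [SW, Theorem 1.5 and §2], the cut-off resolvent $\mathcal R(\omega)=1_{G_R}(P-\omega^2)^{-1}1_{G_R}$ continues meromorphically across the real axis. It has no nonzero real pole, and it has a pole of order at most two at $0$.

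Thus $\omega(\mathcal R(\omega)-\mathcal R(-\omega))$ is locally bounded on $\mathbb R$. Stone's formula gives
$$\|1_{G_R}1_I(iM)\Pi\|^2\le C_\lambda|I|\qquad\text{for all intervals }I\subset[-\lambda,\lambda].$$
By Kato's smoothness criterion [K1], this is equivalent to the claimed estimate on the spectral subspace $\{|M|\le\lambda\}$ of $X$.

*High frequencies.* We may assume that the obstacle lies in $B_{R-3}$, and it suffices to treat $t>0$. Choose $\chi_0\in C_c^\infty(B_{R-2})$ equal to $1$ on $B_{R-3}$, and $0\le\chi\in C_c^\infty(B_R)$ equal to $1$ on $B_{R-1}$.

Fix $S<\infty$. Let $\Gamma$ be the supremum of $\|u\|_{L^2((0,S)\times G_R)}$ over all $u=e^{tM}f$ with $\|f\|_2\le1$ and $f$ in the spectral subspace $\{|M|\ge\lambda\}$. Then $\Gamma$ is finite, and the corresponding norm of $M^{-1}u$ is at most $\Gamma/\lambda$.

With $\Box=\partial_t^2-\Delta$, we have $\Box((1-\chi_0)u)=[\Delta,\chi_0]u$ on $\mathbb R^3$. The data are bounded in $L^2\times\dot H^{-1}$. The source is supported in $B_{R-2}$ and has $\dot H^{-1}$ norm at most $C\|u\|_{L^2(G_{R-1})}$. Free local energy decay and the strong Huygens principle give
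$$\|u\|_{L^2((0,S)\times G_R)}\lesssim1+\|u\|_{L^2((0,S)\times G_{R-1})}. \tag{5.3}$$

Let $\varphi\in X$ vanish outside $B_R$, and put $\Phi(\tau)=e^{-(T_R+\tau)M}\varphi$. By (NT) and the closed graph theorem,
$$\|\Phi(\tau)\|_{H^1(G_R)}\lesssim\|\varphi\|_2\qquad(0\le\tau\le T_R+2R).$$
The field $(1-\chi_0)\Phi(0)$ has compact support. Its divergence therefore has mean zero, and it is supported in $B_{R-2}$. By Bogovskii's lemma, we can add a field of size $O(\|\varphi\|_2)$ in $H_0^1(B_{R-1})$ to obtain a divergence-free field $\Psi(0)$.

Let $\Psi(\tau)=e^{-\tau M_0}\Psi(0)$. The $H^1$ energy estimate for $\Psi-(1-\chi_0)\Phi$ gives $\|\Psi(\tau)\|_{H^1(B_R)}\lesssim\|\varphi\|_2$ for $0\le\tau\le T_R+2R$. For larger $\tau$, $\Psi(\tau)$ vanishes on $B_R$ by Huygens' principle.

The field $w=(1-\chi)u$ solves $\partial_tw=M_0w+[M,\chi]u$, and $\Psi(0)=\Phi(0)$ on its support. Hence
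$$\langle u(t+T_R),\varphi\rangle=\langle\chi u(t),\Phi(0)\rangle+\langle e^{tM_0}\Pi_0w(0),\Psi(0)\rangle+\int_0^t\langle[M,\chi]u(t-\tau),\Psi(\tau)\rangle\,d\tau. \tag{5.4}$$
The middle term is at most $C\|\varphi\|_2\|e^{tM_0}\Pi_0w(0)\|_{L^2(B_{R+T_R})}$, and the last factor is bounded in $L^2_t$.

For the other two terms, we use that for each $\eta>0$
$$|\langle u,\psi\rangle_{L^2(G_R)}|\le\big(\eta\|u\|_{L^2(G_R)}+C_\eta\|M^{-1}u\|_{L^2(G_R)}\big)\|\psi\|_{H^1(G_R)}.$$
To see this, split off the part of $\psi$ in a thin layer along $\partial G_R$, which is small in $L^2$ because $H^1\subset L^6$. In the remaining part write $u=MM^{-1}u$ and integrate by parts.

Now take
$$\varphi=M\big(\chi M^{-1}u(t+T_R)\big)=\chi u(t+T_R)+[M,\chi]M^{-1}u(t+T_R)$$
in (5.4), and integrate over $0<t<S-T_R$. Together with (5.3), this gives
$$\Gamma^2\lesssim1+\Gamma+(\eta+C_\eta/\lambda)\Gamma^2 .$$
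Choose $\eta$ small and then $\lambda$ large. Then $\Gamma\lesssim1$ uniformly in $S$. ∎

### 5.2 Strichartz estimates near the endpoint

Put $\gamma=35/24$. What matters below is that $\gamma<3/2$.

**Proposition 5.2.** *Let $G$ be as in Theorem 1 and let $\lambda\ge1$. If $f\in X$ lies in the spectral subspace $\{|M|\le\lambda\}$, then*
$$\|e^{tM}f\|_{L^q(\mathbb R;L^p(G))}\lesssim\sqrt p\,\lambda^\gamma\|f\|_2 .$$

*Proof.* On $\mathbb R^3$ this follows from Lemma 2.3. The half-space $\{x_3>0\}$ reduces to that case by reflecting $E_1,E_2,H_3$ oddly and the other components evenly. For an exterior domain we glue local and free estimates as in [SS], keeping track of $p$. (Local Strichartz estimates for Maxwell's equations on domains were proved in [BS]; a simple reduction to scalar equations is enough here.)

Let $u=e^{tM}f$, $t\ge0$, and take $R,\chi$ as above. Put
$$g(t)=\sum_{k\le2}\lambda^{-k}\|M^ku(t)\|_{L^2(G_{R+1})},\qquad I_n=[n,n+1],\qquad g_n=\|g\|_{L^2(I_n)} .$$
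Proposition 5.1 gives $\sum g_n^2\lesssim\|f\|_2^2$. Localizing (5.1) gives $\|u\|_{H^k(G_R)}\lesssim\lambda^kg$ for $k\le2$.

*The part $\chi u$.* Near $\partial G$ extend the normal by $\nu=\nabla d$, where $d$ is the signed distance. Set
$$Q_0u=\big((E\cdot\nu)\nu,\ H-(H\cdot\nu)\nu\big).$$
On $\partial G$ we have $Q_0u=u$. The identities $\operatorname{div}E=0$ and $\nu\times\operatorname{curl}H=0$ give $\partial_\nu(Q_0u)=\mathcal Ku$ there, with a smooth matrix $\mathcal K$ determined by the curvature.

Let $Q$ be a smooth matrix function equal to $Q_0-d\,\mathcal K$ near $\partial G$. The components of $\chi Qu$ satisfy Neumann conditions on $\partial G_R$, and those of $\chi(I-Q)u$ satisfy Dirichlet conditions. All of them solve scalar wave equations with sources $O(|u|+|\nabla u|)$.

On a smooth bounded domain, with either boundary condition, Blair, Smith and Sogge [BSS] proved that
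$$\|w\|_{L^4(I_n;L^{12})}\lesssim\|(w,w_t)(t_0)\|_{H^1\times L^2}+\|\Box w\|_{L^1(I_n;L^2)}\qquad(t_0\in I_n).$$
Choosing $t_0$ with $g(t_0)\le g_n$ gives $\|\chi u\|_{L^4(I_n;L^{12})}\lesssim\lambda g_n$. Also $\|\chi u\|_{L^2(I_n;H^2)}\lesssim\lambda^2g_n$. The inequality $\|w\|_\infty\lesssim\|w\|_{12}^{2/3}\|w\|_{H^2}^{1/3}$ now yields
$$\|\chi u\|_{L^3(I_n;L^\infty)}\lesssim\lambda^{4/3}g_n .$$
Since $2<q\le3$, summing over $n$ proves the estimate for $\chi u$.

*The part $(1-\chi)u$.* Write this as $w^0+\sum_{n\ge0}w_n$ on $\mathbb R^3$. Here $w^0$ is the free wave with the same data, and $w_n$ is the forward solution of $\Box w_n=F_n:=1_{I_n}[\Delta,\chi]u$.

The data of $w^0$ are $O(\|f\|_2)$ in $L^2\times\dot H^{-1}$ and $O(\lambda^2\|f\|_2)$ in $\dot H^2\times\dot H^1$. Lemma 2.3 and dyadic summation give $\|w^0\|_{L^qL^p}\lesssim\sqrt p\,\lambda\|f\|_2$.

We have $\|F_n\|_{L^1H^k}\lesssim\lambda^{k+1}g_n$ for $k=0,1$. The free $L^4L^{12}$ estimate, the $\dot H^2$ energy estimate and Gagliardo–Nirenberg interpolation give
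$$\|w_n\|_{L^3(I_{n+k};L^\infty)}\lesssim\lambda^{4/3}g_n\qquad(k\ge0).$$
For $t\ge n+2$, use Kirchhoff's formula and the trace inequality $\|F\|_{L^2(\Sigma)}^2\lesssim\|F\|_2\|F\|_{H^1}$, which holds uniformly for spheres $\Sigma$ of radius at least $1$. Since $F_n$ is supported in $B_R$, they give
$$\|w_n(t)\|_\infty\lesssim(t-n)^{-1}\lambda^{3/2}g_n .$$
Moreover, $w_n(t)$ is supported in the shell $\big||x|-(t-n)\big|\le R+1$. Taking the geometric mean of the two bounds with weights $1/4$ and $3/4$, we get
$$\|w_n\|_{L^q(I_{n+k};L^p)}\lesssim\lambda^\gamma\langle k\rangle^{-3/4+2/p}g_n\le\lambda^\gamma\langle k\rangle^{-7/12}g_n .$$
At each time the shells have bounded overlap. Since $p\ge q>2$,
$$\Big\|\sum_nw_n\Big\|_{L^qL^p}^q\lesssim\lambda^{\gamma q}\sum_{n,k}\langle k\rangle^{-7q/12}g_n^q\lesssim\lambda^{\gamma q}\|f\|_2^q .\qquad∎$$

The next lemma allows sources that satisfy no boundary condition.

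**Lemma 5.3.** *Let $0<h\le1$. Suppose that $z,n\in C^\infty([0,T];H^2)$ satisfy*
$$z(t)\in\operatorname{dom}M,\qquad z(t)+n(t)\in X,\qquad\partial_t(z+n)=Mz,$$
*and that for $0\le k\le3$*
$$\|(h\partial_t)^kz\|_{L^\infty L^2}+\|(h\partial_t)^kn\|_{L^1L^2}+\|(h\partial_t)^kn\|_{L^qH_h^2}\le\mathcal E .$$
*Then $\|z\|_{L^qL^p}\lesssim\sqrt p\,h^{-\gamma-1/2}\mathcal E$.*

*Proof.* Put $\mathcal D=1-h\partial_t$. The equation gives $\Pi z=R_h\mathcal D\Pi z-R_h\Pi hn_t$. Iterating once, we find
$$z=R_h^2\mathcal D^2\Pi z-R_h^2\Pi\mathcal Dhn_t-R_h\Pi hn_t-(1-\Pi)n .$$
The last three terms are $O(\mathcal E)$ in $L^qH_h^2$. By Sobolev embedding they are $O(h^{-3/2}\mathcal E)$ in $L^qL^p$.

The function $\mathcal D^2\Pi z$ is $O(\mathcal E)$ in $L^\infty L^2$. It solves the linear Maxwell equation with source $-\Pi\mathcal D^2n_t$, which is $O(\mathcal E/h)$ in $L^1L^2$. Since $\gamma<2$, summing Proposition 5.2 over dyadic $\lambda$ gives
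$$\|R_h^2e^{tM}f\|_{L^qL^p}\lesssim\sqrt p\,h^{-\gamma}\|f\|_2\qquad(f\in X).$$
Apply Lemma 2.2 with $\mathcal T=R_h^2$ and $\lambda=1/h$. ∎

## 6. Proof of Theorem 1

### 6.1 Local theory

We use the following facts from [Sp, Theorems 3.1 and 5.3], or from [K2, Tay] when $G=\mathbb R^3$.

* There is a unique maximal solution in the class of Theorem 1.
* Its existence time $T_+$ does not depend on the regularity $m\ge3$ of the compatible data.
* If $u$ stays small in $L^\infty$ and bounded in $W^{1,\infty}$, then $T_+=\infty$.
* For small $\varepsilon$ the solution exists on $[-5,1]$, and on this interval
$$\sum_{k\le3}\|\partial_t^ku(t)\|_{H^{3-k}}\lesssim\varepsilon. \tag{6.1}$$

We treat $t\to+\infty$; the other direction is symmetric. Multiply $u$ by a smooth function of $t$ that is $0$ for $t\le-4$ and $1$ for $t\ge-3$, and keep the name $u$. All time operators below look back by at most two units. For $t\geq0$ they therefore only involve times at which (1.1) holds.

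Write
$$v=u_t,\qquad N=N(x,u),\qquad a=\partial_yN(x,u),\qquad A=I+a,\qquad n=N_t=av .$$
For $t\ge-3$ we have $u,v\in\operatorname{dom}M$, and
$$Av=Mu,\qquad\partial_t(Av)=Mv,\qquad u+N\in X. \tag{6.2}$$
The last statement holds initially by assumption, and it persists because $\partial_t(u+N)\in\operatorname{ran}M$.

### 6.2 Differences in time

Let $\tau_hf(t)=f(t-h)$, $\delta_h=1-\tau_h$, and $h_j=2^{-j}$. The identity $2\delta_h=\delta_{2h}+\delta_h^2$ gives, for $f\in C^1_tL^2$,
$$2^j\delta_{h_j}f=\delta_1f+\sum_{k=1}^j2^{k-1}\delta_{h_k}^2f,\qquad f_t=2^j\delta_{h_j}f+\sum_{k>j}2^{k-1}\delta^2_{h_k}f. \tag{6.3}$$

Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$ and $\int t\phi=0$, and let $\phi_j=2^j\phi(2^j\cdot)$. In this section $P_0$ is convolution *in time* with $\phi_0$, and $P_j$ is convolution with $\phi_j-\phi_{j-1}$ for $j\geq1$. Thus $\sum_jP_j=1$.

**Lemma 6.1.** *Let $\|\cdot\|$ be the norm of $L^1((-\infty,t];L^2)$ or $L^\infty((-\infty,t];L^2)$. Let $f\in C^1_tL^2$ vanish for times below $-4$. For $j\ge1$ and each fixed $i\ge0$,*
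$$\|(h_j\partial_t)^iP_jf\|\lesssim h_j\sup_{0<\ell\le2h_j}\|\delta_\ell f_t\|\le\sum_{k\ge j}(k-j+1)2^{k-j}\|\delta_{h_k}^2f\| .$$

*Proof.* The kernel of $(h_j\partial_t)^iP_j$ has vanishing moments of orders zero and one. Integrating by parts once leaves a mean-zero kernel acting on $f_t$. It is supported in $[0,2h_j]$ and has $L^1$ norm $O(h_j)$. This proves the first inequality.

By (6.3), $\|\delta_{h_l}f_t\|\le\sum_{k\ge l}2^k\|\delta_{h_k}^2f\|$. Expanding $\ell$ in binary and summing over $l\ge j$ proves the second. ∎

### 6.3 The bootstrap

Take $\alpha=3/2$. Since $\gamma+\frac12<2$, we can choose
$$\max\big(s-1,\gamma+\tfrac12\big)<\sigma_*<\sigma<\beta<2,\qquad r=1+\sigma_*,\qquad\kappa=\sigma_*-\gamma-\tfrac12>0 .$$
Fix $p_0$ with $(3-q_0)\sigma\ge\sigma_*$. Put $z_0=\delta_1v$ and $z_j=\delta_{h_j}^2v$ for $j\geq1$. Define
$$y_0(t)=\sup_{t'\le t}\|(u,v)(t')\|_2,\qquad y_j(t)=\sup_{t'\le t}\|z_j(t')\|_2\quad(j\ge1),$$
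$$W=|u|+|v|+\sup_{j\ge0}\big(|\delta_{h_j}v|+h_j^{-1}|\delta_{h_j}u|\big).$$
Since $h^{-1}\delta_hu=v-h^{-1}\int_0^h\delta_\ell v\,d\ell$, in every mixed Lebesgue norm
$$\|W\|\lesssim\|u\|+\|v\|+\sum_{j\geq0}\sup_{0<\ell\le h_j}\|\delta_\ell v\|. \tag{6.4}$$

From (6.1) and $\|f\|_\infty^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$ we get
$$y_j(1)\lesssim\varepsilon2^{-2j},\qquad\|\delta_\ell v(t)\|_{L^2\cap L^\infty}\lesssim\varepsilon\ell^{1/2}\quad(t\le1,\ 0<\ell\le1). \tag{6.5}$$
The same argument shows that $W$ is locally bounded on $(-\infty,T_+)$ with values in $L^2\cap L^\infty$.

Let $1\le T<T_+$. Time norms are now taken over $(-\infty,T]$ unless indicated otherwise. Assume that
$$y_j(T)\le4\rho2^{-\sigma j},\qquad\|u\|_{L^\infty H^r}\le K\varepsilon,\qquad\|W\|_{L^qL^p}\le K\varepsilon\sqrt p\quad(p\ge p_0), \tag{6.6}$$
with $\rho=C_0\varepsilon$. The constants $C_0,K,\varepsilon_0$ are chosen in the same order as in §3. The bounds hold at $T=1$ and their best constants are continuous in $T$, so it suffices to improve each by a factor of two.

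Since $r>5/2$, (6.1), (6.2) and (6.6) give $W\lesssim K\varepsilon$. We may thus assume $W\le1$ and $\frac12\le A\le2$.

**Step 1: pointwise bounds.** Fix $j\ge1$ and write $h=h_j$, $\delta=\delta_h$, $\tau=\tau_h$. The letter $\zeta$ denotes a nonnegative function, which may change from line to line, such that
$$\|\zeta(t)\|_2\lesssim Y_j(t)\qquad\text{for all }t\le T .$$

By (6.3) and (2.2), $\sup_{t'\le t}\|(v,v_t)(t')\|_2\lesssim Y_0(t)\le h^{-2}Y_j(t)$. Hence
$$h|\delta u|+h|\tau\delta u|+|\delta^2u|\le\zeta. \tag{6.7}$$
By Lemma 6.1 and (2.2), $h\|\delta_\ell v_t(t')\|_2\lesssim Y_j(t)$ for $\ell\le2h$ and $t'\le t$. Writing differences as integrals of $v_t$, we obtain
$$|\delta^2v|+h|\tau\delta v_t|+|h\tau^2v_t-\delta v|+|h^{-1}\delta^2u-\delta v|\le\zeta. \tag{6.8}$$
Fix $\beta'\in(\beta,2)$. By (6.3), the Cauchy–Schwarz inequality and $|z_k|\le3W$,
$$|\delta v|^2\lesssim\sum_{k\le j}2^{-\beta'(j-k)}|z_k|^2\lesssim W\sum_{k\le j}2^{-\beta'(j-k)}|z_k|\le W\zeta. \tag{6.9}$$

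Let $\Theta=|\delta u|+|\tau\delta u|+|\delta v|+|\tau\delta v|+h^{-1}|\delta^2u|$. The definition of $W$ gives
$$|\tau^iu|+|\tau^iv|\lesssim W\quad(i\le2),\qquad|\delta u|+|\tau\delta u|\lesssim hW,\qquad\Theta\lesssim W .$$
By (6.8), both $\tau\delta v$ and $h^{-1}\delta^2u$ differ from $\delta v$ by $O(\min(\zeta,W))$. So (6.7)–(6.9) imply
$$\Theta^2\le W\zeta,\qquad h|\tau^2v_t|\le\Theta+\zeta .$$

As functions of $(u,v)$, the matrices $a$ and $a_t$ vanish to second order at zero, and $n$ vanishes to third order. The matrix $a$ does not depend on $v$. Taylor's formula therefore gives
$$|\delta a|\lesssim hW^2,\qquad|\delta^2a|\lesssim hW\Theta,\qquad|\delta a_t|\lesssim W\Theta,\qquad|\delta^2a_t|\le W\zeta,$$
and
$$|\delta^2n|\lesssim W^2\min(\zeta,W). \tag{6.10}$$

The discrete Leibniz rule reads $\delta^2(Av)=Az_j+2(\delta a)\tau\delta v+(\delta^2a)\tau^2v$. By (6.2), for $t\ge0$,
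$$\partial_t(Az_j)=Mz_j-F_j,\qquad F_j=\partial_t\big(2(\delta a)\tau\delta v+(\delta^2a)\tau^2v\big).$$
Estimating the four terms of $F_j$ in turn,
$$|F_j|\lesssim W\Theta^2+W^2h|\tau\delta v_t|+W^2\zeta+W\Theta(\Theta+\zeta)\le W^2\zeta. \tag{6.11}$$

**Step 2: energy.** Since $z_j\in\operatorname{dom}M$ and $M$ is skew-adjoint, (6.11) and (2.1) give
$$\frac d{dt}\langle Az_j,z_j\rangle=-2\langle F_j,z_j\rangle-\langle a_tz_j,z_j\rangle\lesssim\|\zeta\|_2\|W^2z_j\|_2\lesssim\|W\|_p^q\,Y_j^{4-q}.$$
For $y_0$, use
$$\frac d{dt}\langle Au,u\rangle=\langle a_tu,u\rangle,\qquad\frac d{dt}\langle Av,v\rangle=-\langle a_tv,v\rangle$$
together with (2.1). By (6.6), $\int_0^T\|W\|_p^q\lesssim K^3\varepsilon^q/(q-2)$. Lemma 2.1 and (6.5) now give $y_j(T)\le2\rho2^{-\sigma j}$, which is the first improvement.

Lemma 6.1 then yields, for all $j\ge0$ and each fixed $i$,
$$\|(h_j\partial_t)^iP_jv\|_{L^\infty L^2}\lesssim\varepsilon h_j^\sigma. \tag{6.12}$$

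**Step 3: spatial regularity.** Let $\mathcal A=\|u\|_{L^\infty H^r}$. Interpolate (6.12) with $\|P_jv\|_{L^\infty H^r}\lesssim2^j\mathcal A$, and sum over $j$ using $r-1<\sigma$. Interpolating also for $u$, we get
$$\|u\|_{L^\infty H^{r-1}}+\|v\|_{L^\infty H^{r-1}}\lesssim\mathcal A^{1-1/r}\varepsilon^{1/r}.$$
For $t\ge0$, (6.2) gives
$$u=(1-M)^{-1}\Pi(u-Av)-(1-\Pi)N .$$
The Moser and product estimates give $\|Av\|_{H^{r-1}}\lesssim\|v\|_{H^{r-1}}$ and
$$\|N\|_{H^r}\lesssim\|u\|_\infty^2\|u\|_{H^r}. \tag{6.13}$$
By (5.2) and (6.1),
$$\mathcal A\lesssim\varepsilon+\mathcal A^{1-1/r}\varepsilon^{1/r}+K^3\varepsilon^3 .$$
Hence $\mathcal A\le C\varepsilon$ with $C$ independent of $K$. For $K\ge2C$ this is the second improvement.

**Step 4: dispersion.** By (6.10) and (2.1) with $p=p_0$,
$$\|\delta_{h_j}^2n\|_{L^1L^2}\lesssim K^3\varepsilon^3h_j^{\sigma_*},\qquad\|\delta_{h_j}^2n\|_{L^\infty L^2}\lesssim\varepsilon h_j^\sigma .$$
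In the same way, $N$ and $n$ are $O(\varepsilon)$ in $L^1L^2\cap L^\infty L^2$. Lemma 6.1 gives, for all $j\geq0$,
$$\|(h_j\partial_t)^iP_jn\|_{L^1L^2\cap L^\infty L^2}\lesssim\varepsilon h_j^{\sigma_*}. \tag{6.14}$$

Next, $\|u\|_\infty\lesssim\|u\|_{p_0}^\vartheta\|u\|_{W^{1,\infty}}^{1-\vartheta}$ with $\vartheta=p_0/(p_0+3)\ge4/5$. So $u$ is $O(K\varepsilon)$ in $L^3L^\infty\cap L^\infty L^\infty$. By (6.13), $\|N\|_{L^qH^r}\lesssim\varepsilon$. Since $n=N_t$, it follows that
$$\|(h_j\partial_t)^iP_jn\|_{L^qH^r}\lesssim\varepsilon/h_j .$$
Combining this with (6.14) and $\|f\|_{H_h^2}\lesssim\|f\|_2+h^r\|f\|_{H^r}$, we obtain
$$\|(h_j\partial_t)^iP_jn\|_{L^qH^2_{h_j}}\lesssim\varepsilon h_j^{\sigma_*}. \tag{6.15}$$

By (6.2), (6.12), (6.14) and (6.15), Lemma 5.3 applies on $[0,T]$ to the pairs $(h_j\partial_t)^i(P_jv,P_jn)$, $i=0,1$, with $h=h_j$. It also applies to $(P_0u,P_0N)$ with $h=1$. Therefore
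$$\|(h_j\partial_t)^iP_jv\|_{L^q(0,T;L^p)}\lesssim\sqrt p\,\varepsilon h_j^\kappa,\qquad\|P_0u\|_{L^q(0,T;L^p)}\lesssim\sqrt p\,\varepsilon .$$
Sum over $j$, using (6.1) and (6.5) for times $t\le1$. This gives $\|v\|_{L^qL^p}\lesssim\sqrt p\,\varepsilon$ and, for $0<\ell\le1$,
$$\|\delta_\ell v\|_{L^qL^p}\lesssim\varepsilon\ell^{1/2}+\sqrt p\,\varepsilon\sum_j\min(1,2^j\ell)2^{-\kappa j}\lesssim\sqrt p\,\varepsilon\ell^\kappa .$$
Also $\|u-P_0u\|_{L^qL^p}\lesssim\|v\|_{L^qL^p}$. By (6.4), $\|W\|_{L^qL^p}\le C\sqrt p\,\varepsilon$ with $C$ independent of $K$. For $K\ge2C$ this is the third improvement.

So (6.6) holds for every $T<T_+$. Since $H^r\subset W^{1,\infty}$, the facts in §6.1 give $T_+=\infty$ and the persistence of $H^m$ regularity. Since $r>s$, the uniform $H^s$ bound follows.

**Step 5: scattering.** We have $\partial_t\Pi u=M\Pi u-\Pi n$ with $n\in L^1L^2$. Hence $e^{-tM}\Pi u(t)$ converges in $L^2$ to some $u_+\in X$. Also $(1-\Pi)u=-(1-\Pi)N$ tends to zero in $L^2$, because $N,N_t\in L^1L^2$. Thus
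$$\|u(t)-e^{tM}u_+\|_2\to0. \tag{6.16}$$

By Lemma 6.1, $\|\delta_h^3u\|_{L^\infty L^2}\le h^2\|\delta_hv_t\|_{L^\infty L^2}\lesssim\varepsilon h^{1+\sigma}$ for $0<h\le1$. Letting $t\to\infty$ gives
$$\|(1-e^{-hM})^3u_+\|_2\lesssim\varepsilon h^{1+\sigma}.$$
So the part of $u_+$ in $\{2^j\le|M|<2^{j+1}\}$ has $L^2$ norm $O(\varepsilon2^{-(1+\sigma)j})$. By (5.1) and $r<1+\sigma$, the linear solution $e^{tM}u_+$ is bounded in $H^r$. Interpolating with (6.16) gives convergence in $H^s$. ∎
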